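\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,
  citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.3em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Qp}{\mathbb Q_p}
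\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\TT}{\mathbb T}
\newcommand{\proet}{\text{pro-\'et}}

\title{Rigid Discs and the Geometric Sen Map of Perfectoid Torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu and Yu showed that the geometric Sen map of a perfectoid $p$-adic
Lie torsor over a smooth curve over $\Cp$ need not be surjective, but is
surjective outside a discrete set of classical points. We give short
proofs of both results. In place of higher ramification theory we prove,
by Kummer theory, that a torsor over a disc with zero Sen map is trivial
on a smaller disc. This gives generic surjectivity in every dimension,
as conjectured by Qiu and Yu. We also recover their decompletion
criterion, using only representations of rank one.
\end{abstract}

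\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $K$ be a finite extension of $\Qp$. By the work of Sen
\cite{Sen1972,Sen1973}, a $p$-adic Lie extension of $K$ has perfectoid
completion exactly when its Sen operator is nonzero. Both conditions say
that the inertia group is infinite, and the proof goes through the
higher ramification groups.

Pan \cite{Pan2022} and Rodr\'\i guez Camargo \cite{RC} introduced a
geometric counterpart of this operator. Throughout the paper, $X$ is a
smooth rigid analytic space over $\Cp$ and $G$ is a compact $p$-adic Lie
group with Lie algebra $\mathfrak g$. A profinite \'etale $G$-torsor
$\pi:\widetilde X\to X$ has a \emph{Sen map}
\[
 \theta_{\widetilde X}:\Oh_X\otimes_{\Qp}\mathfrak g_\pi^\vee
 \longrightarrow\Oh_X\otimes_{\OO_X}\Omega^1_X(-1),
\]
and \cite[Conjecture~3.3.5]{RC} predicted that this map is surjective
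precisely when $\widetilde X$ is perfectoid. He \cite{He} obtained a
pointwise form of one implication, and Bellovin, Cai and Howe \cite{BCH}
confirmed the prediction over abelian varieties.

Qiu and Yu \cite{QY} proved three theorems on this question: a
counterexample, generic surjectivity over curves, and a criterion in
terms of locally analytic vectors. We prove all three without using any
result of \cite{QY}. The main simplification concerns the second, which
has the hardest proof in \cite{QY}.

\subsection{The counterexample}
The notions of perfectoidness used below are recalled in
Definition~\ref{def:perfectoid}.

\begin{introtheorem}[ = Theorem~\ref{thm:example}]\label{intro:example}
The closed unit disc over $\Cp$ carries an affinoid perfectoid
$\Zp^2$-torsor whose Sen map vanishes at the origin.
\end{introtheorem}

This is \cite[Theorem~1]{QY}, and the torsor is theirs: one extracts all
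$p$-power roots of $1+\varpi t^2$ and $1+\varpi t^3$, where
$0<|\varpi|<1$. They deduce its perfectoidness from a general theorem on
universally injective pullbacks, which we neither use nor reprove. We
work instead inside the completed ring of the tower. It has a perfectoid
subalgebra containing all these roots, and gluing over two open sets
shows that the subalgebra also contains $t$.

\subsection{Generic surjectivity}
The following statement contains \cite[Theorem~2]{QY}, which treats
perfectoid torsors over curves. It also proves
\cite[Conjecture~1.2]{QY}, which to our knowledge was open in dimension
greater than one.

\begin{introtheorem}[ = Theorem~\ref{thm:generic}]\label{intro:generic}
Suppose that the $G$-torsor $\widetilde X\to X$ is perfectoid, or merely
diamondian perfectoid. Then the points where $\theta_{\widetilde X}$ is
not surjective form a nowhere dense closed analytic subset $Z$ of $X$.
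When $X$ is a curve, $Z$ is a locally finite set of classical points. It
then contains no point of type~$2$, and is finite for quasicompact $X$.
\end{introtheorem}

The proof for curves in \cite[\S4]{QY}, the only earlier one we know,
takes place over the residue field of a fixed point of type~$2$. It
builds discretely valued models of finite extensions in order to import
Wewers's theorem on fierce ramification \cite{Wewers}, establishes linear
growth of the upper breaks in a $p$-adic Lie tower, and concludes that a
certain inertia group is finite.

We avoid all of this by allowing the point to move. The Gauss points of
a shrinking sequence of discs lead to the following result, in which
perfectoidness does not appear.

\begin{introtheorem}[ = Theorem~\ref{thm:disc}]\label{intro:disc}
A $G$-torsor over a closed disc whose Sen map is zero becomes trivial on
a smaller closed disc with the same centre.
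\end{introtheorem}

To see why, embed $G$ in $\GL_r(\Zp)$ and suppose that the monodromy is
trivial modulo $p^n$ on some disc. Modulo $p^{2n}$ it is then abelian, so
it is described by the Kummer characters of finitely many units $u$.
Vanishing of the Sen map forces $du\equiv0\pmod{p^{n-c}}$, with $c$
independent of $n$ and of the disc. The power series of $u$ now shows that
$u$ becomes a $p$-th power once the logarithm of the radius is decreased
by $O(p^{-n})$. On the new disc the monodromy is trivial modulo
$p^{n+1}$. These losses have a finite sum, so a disc of positive radius
remains at the end.

Theorem~\ref{intro:generic} follows quickly. If $Z$ had an interior
point, the image of the Sen map would locally be annihilated by a nonzero
vector field. By Theorem~\ref{intro:disc}, a small integral curve of this
field would lift to $\widetilde X$. But a perfectoid space contains no
rigid disc.

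\subsection{Locally analytic decompletion}
The last result implies \cite[Theorem~3]{QY}, where decompletion is
assumed for representations of every rank.

\begin{introtheorem}[ = Theorem~\ref{thm:decompletion}]
\label{intro:decompletion}
Let $X$ be small, let $\widetilde X\to X$ be diamondian affinoid
perfectoid, and put $B=\Oh_X(\widetilde X)$. If every free $B$-module of
rank one with a continuous semilinear $G$-action is generated by its
locally analytic vectors, then $\theta_{\widetilde X}$ is surjective.
\end{introtheorem}

Here our change is modest. We follow the argument of Qiu and Yu, with a
character in place of their unipotent test representation.

\medskip
\noindent\textbf{Notation and conventions.}
Rigid spaces are viewed as adic spaces, and torsors are profinite
\'etale. We fix compatible $p$-power roots of unity and omit Tate twists
from now on. Valuations on fields have rank one and satisfy $v(p)=1$. The
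valuation of a matrix is the least valuation of an entry, and
$a\equiv b\pmod{p^m}$ means $v(a-b)\ge m$. For a complete valued field
$K$, we write $G_K$ for its absolute Galois group and $C_K$ for its
completed algebraic closure.

For rational $s\ge0$, let $D_s=\{v(t)\ge s\}$ be the closed disc of
radius $|p|^s$ over $\Cp$. These discs form a basis of neighbourhoods of
the origin. By the inverse function theorem, an \'etale cover of $D_0$
has a section over $D_s$ for large $s$. A smooth affinoid is \emph{small}
if it has a map to the torus $\TT^d$ composed of rational localizations
and finite \'etale maps. Extracting the $p$-power roots of the
coordinates gives its \emph{toric tower}, an affinoid perfectoid torsor
under $\Gamma=\Zp^d$ \cite[\S4]{Scholze2013}.

\addtocontents{toc}{\protect\setcounter{tocdepth}{-1}}
\section*{Acknowledgements and statement on the use of AI}
Several ingredients come from earlier work. Linearizing a period matrix
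by Ax's lemma, and taking the trace of the resulting approximate
coboundary, are devices of Sen \cite{Sen1973}; see
\cite[\S3.3]{FO} and \cite[\S4.4]{QY}. The use of a faithful
representation, and of descent to a finite level to show that $Z$ is
analytic, follows \cite[\S4.1]{QY}. Lemma~\ref{lem:no-disc} rests on the
derivation argument of \cite[Lemma~3.9]{BCH}. Lemma~\ref{lem:subalgebra}
is a standard tilting argument, Lemma~\ref{lem:cusp} is a form of the
seminormality theorem of Kedlaya and Liu \cite[Theorem~3.7.4]{KL}, and
Lemma~\ref{lem:trace} is a form of the classical integrality of the trace
on differentials. All of these lemmas are proved below. This paper was
written by Claude, an AI system.
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Perfectoid torsors and the Sen map}
This section collects the definitions and the foundational results that
we use.

\subsection{Perfectoid towers}
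A $G$-torsor is a tower of finite \'etale covers $X_J=\widetilde X/J$,
indexed by the open normal subgroups $J$ of $G$.

\begin{definition}\label{def:perfectoid}
Let $\widetilde X\to X$ be a $G$-torsor.
\begin{enumerate}
\item It is \emph{affinoid perfectoid} if the $X_J=\Spa(A_J,A_J^\circ)$
 are affinoid and $(\varinjlim_JA_J^\circ)^\wedge_p[1/p]$ is a perfectoid
 $\Cp$-algebra.
\item It is \emph{perfectoid} if some $X_J$ is covered by affinoid opens
 over which the rest of the tower is affinoid perfectoid.
\item It is \emph{diamondian (affinoid) perfectoid} if the diamond
 $\varprojlim_JX_J^\diamond$ is an (affinoid) perfectoid space.
\end{enumerate}
\end{definition}

In (1), $A_J^\circ$ is the unit ball of the supremum norm, and the
transition maps are isometric. The algebra in question is therefore the
completion of $\varinjlim_JA_J$ for this norm, and its unit ball is
$(\varinjlim_JA_J^\circ)^\wedge_p$. Perfectoid torsors are diamondian
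perfectoid \cite[\S2.2]{BCH}.

We need three standard facts. Let $P$ be an affinoid perfectoid space
over $\Cp$.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item\label{P:almost} The group $H^1(P,\OO^+)$ is killed by $p$
 \cite[Theorem~6.3]{Scholze2012}.
\item\label{P:v} One has $H^1_v(P,\OO)=0$ \cite[Theorem~17.1.3]{SW}.
\item\label{P:faithful} The functor $Y\mapsto Y^\diamond$, from smooth
 rigid spaces over $\Cp$ to diamonds over $\Cp$, is fully faithful
 \cite[Proposition~10.2.3]{SW}.
\end{enumerate}

\subsection{The geometric Sen map}
Fix an embedding $G\subseteq\GL_r(\Zp)$. To obtain one, use Ado's theorem
to get a faithful representation of an open subgroup, induce it to $G$,
and choose a stable lattice. Let $\mathcal V$ be the locally free
$\Oh_X$-module on $X_{\proet}$ attached to $\widetilde X$ and to the
representation $\Zp^r$. We regard its Sen operator as a linear map
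$\theta_{\mathcal V}:\End(\mathcal V)^\vee\to\Oh_X\otimes\Omega^1_X$.
The following properties hold for arbitrary torsors.

\begin{theorem}[Rodr\'\i guez Camargo]\label{thm:sen}\leavevmode
\begin{enumerate}
\item\label{S:functor} For a map $f:Y\to X$ of smooth spaces, the Sen map
 of $f^*\widetilde X$ is $f^*\theta_{\widetilde X}$ followed by pullback
 of differentials. The Sen map of the pushout of $\widetilde X$ along
 $G\to H$ is the composite of $(\Lie H)^\vee\to\mathfrak g^\vee$ with
 $\theta_{\widetilde X}$.
\item\label{S:rep} The map $\theta_{\mathcal V}$ is the composite of the
 surjection dual to $\mathfrak g\subseteq\mathfrak{gl}_r$ with
 $\theta_{\widetilde X}$. In particular, the two maps have the same
 image.
\item\label{S:finite} Locally on $X$, there are a finite \'etale
 surjection $X'\to X$, a vector bundle $\mathcal E$ on $X'$, and a linear
 map $\Theta:\End(\mathcal E)^\vee\to\Omega^1_{X'}$ such that
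 $(\mathcal V,\theta_{\mathcal V})$ and $\Oh\otimes(\mathcal E,\Theta)$
 are isomorphic on a pro-\'etale cover of $X'$.
\item\label{S:zero} If $\theta_{\mathcal V}=0$, then $\mathcal V$ is a
 free $\Oh$-module \'etale locally on $X$.
\item\label{S:toric} The Sen map of a toric tower is an isomorphism.
\item\label{S:kill} Let $X$ be affinoid and let
 $w\in\Oh_X(\widetilde X)$ be locally analytic for $G$. If
 $d_Gw\in\Oh_X(\widetilde X)\otimes\mathfrak g^\vee$ is the derivative at
 $1$ of its orbit map, then $\theta_{\widetilde X}(d_Gw)=0$.
\end{enumerate}
\end{theorem}

Parts \ref{S:functor} and \ref{S:rep} are \cite[Theorem~3.3.4]{RC}. Parts
\ref{S:finite} and \ref{S:toric} express the local construction of the
operator \cite[Theorem~2.4.4, Propositions~3.2.3 and~3.2.4]{RC}. In that
construction one takes $X$ small, trivializes the local system modulo $p$
on a finite \'etale cover, and lets $X'$ be a high enough level of the
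toric tower of this cover. Part \ref{S:zero} is contained in
\cite[Theorem~3.3.2]{RC}, and \ref{S:kill} is \cite[Corollary~3.2.6]{RC}.
The last two parts are used only in Section~\ref{sec:decompletion}.

\section{The torsor of Qiu and Yu}
In this section we prove Theorem~\ref{intro:example}.

\subsection{A perfectoid subalgebra}
Let $B$ be a Banach $\Cp$-algebra whose norm is power-multiplicative, so
that $B^\circ$ is its unit ball.

\begin{lemma}\label{lem:subalgebra}
There is a closed perfectoid $\Cp$-subalgebra $S\subseteq B$ containing
every element of $B^\circ$ that has a compatible system of $p$-power
roots in $B$.
\end{lemma}

\begin{proof}
Let $B^{\circ\flat}=\varprojlim_{x\mapsto x^p}B^\circ/p$, and let $R$ be
the image of Fontaine's ring homomorphism
\[
 \vartheta:W(B^{\circ\flat})\longrightarrow B^\circ,\qquad
 \sum_i[x_i]p^i\longmapsto\sum_ix_i^\sharp p^i.
\]
The elements $x^\sharp$ are exactly the elements of $B^\circ$ with
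compatible $p$-power roots. In particular $\OO_{\Cp}\subseteq R$. If
$x^\sharp+p\vartheta(z)$ lies in $pB^\circ$, then $x^\sharp/p$ lies in
$B^\circ$ and has compatible roots, so it belongs to $R$. Thus
$R\cap pB^\circ=pR$, and by induction $R\cap p^kB^\circ=p^kR$ for all
$k$.

Since $\sum_kp^k\vartheta(z_k)=\vartheta(\sum_kp^kz_k)$, it follows that
$S=R[1/p]$ is closed in $B$ and has unit ball $R$. Frobenius is
surjective on $R/p$, which is a quotient of the perfect ring
$B^{\circ\flat}$. Hence the uniform Banach algebra $S$ is perfectoid.
\end{proof}

\begin{lemma}\label{lem:cusp}
If $t\in B$ and $t^2,t^3\in S$, then $t\in S$.
\end{lemma}

\begin{proof}
Put $x=t^2$ and $y=t^3$. Given $n\ge1$, cover $\Spa(S,S^\circ)$ by
\[
 U=\{|x|\ge|p|^{2n}\},\qquad V=\{|x|\le|p|^{2n}\}.
\]
Since $y^2=x^3$, we have $|y/x|=|p|^n$ on $U\cap V$. \v Cech cohomology
injects into sheaf cohomology in degree one, so \ref{P:almost} gives
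\[
 y/x=f_U-f_V\ \text{ on }U\cap V,\qquad
 f_U\in p^{n-1}\OO^+(U),\quad f_V\in p^{n-1}\OO^+(V).
\]
The functions $y/x-f_U$ on $U$ and $-f_V$ on $V$ glue to an element
$t_n\in S$.

Let $z$ be a point of the Berkovich spectrum of $B$. If $z$ maps to $U$,
then $t-t_n$ and $f_U$ have the same value at $z$. If $z$ maps to $V$,
then $|t(z)|\le|p|^n$ and $|t_n(z)|\le|p|^{n-1}$. In either case
$|(t-t_n)(z)|\le|p|^{n-1}$. A power-multiplicative norm is the maximum
over such points \cite[Theorem~1.3.1]{Berkovich}. Hence $t_n\to t$, and
$t\in S$.
\end{proof}

\subsection{Perfectoidness and failure of surjectivity}
Fix $\varpi\in\Cp$ with $0<|\varpi|<1$. Let $X=D_0$, and let
$\widetilde X$ be the pullback of the toric tower of $\TT^2$ along
\[
 f=(f_1,f_2)=(1+\varpi t^2,\,1+\varpi t^3):X\longrightarrow\TT^2.
\]

\begin{theorem}\label{thm:example}
The $\Zp^2$-torsor $\widetilde X\to X$ is affinoid perfectoid, and its Sen
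map vanishes at $t=0$.
\end{theorem}

\begin{proof}
The ring $A_n$ at level $n$ is generated over $\Cp\langle t\rangle$ by
$f_1^{1/p^n}$ and $f_2^{1/p^n}$. Let $B$ be the completion of
$\varinjlim_nA_n$ for the supremum norm, and take $S\subseteq B$ as in
Lemma~\ref{lem:subalgebra}. Then $S$ contains every $f_i^{1/p^n}$, and
hence $t^2$ and $t^3$. By Lemma~\ref{lem:cusp} it contains $t$. As $S$ is
closed, it contains every $A_n$, so $B=S$ is perfectoid.

The differential of $f$ vanishes at $t=0$. By
Theorem~\ref{thm:sen}\ref{S:functor}, so does $\theta_{\widetilde X}$.
\end{proof}

\section{Generic surjectivity in every dimension}
Let $\widetilde X\to X$ be a $G$-torsor. Denote by $Z$ the set of points
of $X$ at which the geometric fibre of $\theta_{\widetilde X}$ is not
surjective. This section proves the following theorem, independently of
the previous section.

\begin{theorem}\label{thm:generic}
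If $\widetilde X$ is diamondian perfectoid, then $Z$ is closed analytic
and nowhere dense, and $\theta_{\widetilde X}$ is a surjection of
pro-\'etale sheaves over $X\smallsetminus Z$. If moreover $X$ is a curve,
then $Z$ is a locally finite set of classical points, finite when $X$ is
quasicompact.
\end{theorem}

\subsection{Reduction to discs}
The first lemma is the only place where perfectoidness is used.

\begin{lemma}\label{lem:no-disc}
Let $\widetilde X$ be diamondian perfectoid, and let $\phi:D_s\to X$ be a
morphism such that $\phi^*\widetilde X$ is trivial. Then the derivative
of $\phi$ at the origin is zero.
\end{lemma}

\begin{proof}
Let $P$ be the perfectoid space representing the tower. A trivialization
lifts $\phi$ to a map $D_s^\diamond\to P^\diamond$. After increasing $s$,
this map lands in an affinoid perfectoid open $\Spa(R,R^+)$ of $P$ lying
over an affinoid open $\Spa(A,A^\circ)$ of $X$. Applying \ref{P:faithful}
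to maps from $D_s$ to the affine line, we obtain a ring homomorphism
$\psi:R\to\OO(D_s)$ whose composite with $A\to R$ is $\phi^*$.

Put $\delta(f)=\psi(f)'(0)$. The functions in $\psi(R^\circ)$ are bounded
by $1$ at all classical points, so $c=\sup_{f\in R^\circ}|\delta(f)|$ is
finite. Every $f\in R^\circ$ has the form $g^p+ph$ with
$g,h\in R^\circ$, and then
\[
 \delta(f)=p\,\psi(g)(0)^{p-1}\delta(g)+p\,\delta(h).
\]
Thus $c\le|p|c$. Hence $\delta=0$, and $(\phi^*a)'(0)=0$ for all
$a\in A$.
\end{proof}

\begin{lemma}\label{lem:locus}
For any $G$-torsor, $Z$ is closed analytic and $\theta_{\widetilde X}$ is
surjective over $X\smallsetminus Z$. If $Z$ has an interior point, there
is a morphism $\phi:D_0\to X$, with nonzero derivative at the origin,
such that $\phi^*\widetilde X$ has zero Sen map.
\end{lemma}

\begin{proof}
We may work locally and take $X'\to X$ and $\Theta$ as in
Theorem~\ref{thm:sen}\ref{S:finite}. The image $\mathcal N$ of $\Theta$
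is a coherent subsheaf of $\Omega^1_{X'}$. By
Theorem~\ref{thm:sen}\ref{S:rep}, it generates the image of
$\theta_{\widetilde X}|_{X'}$ as an $\Oh$-module. The preimage of $Z$ in
$X'$ is therefore the support $Z'$ of $\Omega^1_{X'}/\mathcal N$. Since
$X'\to X$ is finite \'etale and surjective, the first assertion follows.

If $Z$ has an interior point, choose a nonempty connected affinoid open
$U=\Spa(A,A^\circ)$ of $X'$ contained in $Z'$. The ring $A$ is a domain,
and the finite $A$-module $\Omega^1(U)/\mathcal N(U)$ has full support.
It thus has a nonzero linear map to $A$. In other words, there is a
nonzero continuous derivation $\xi$ of $A$ with
$\langle\xi,\mathcal N\rangle=0$. Scale $\xi$ so that its operator norm is
at most $|p|^2$, and choose a classical point $x\in U$ where $\xi$ does
not vanish. By the Leibniz rule, the formula
\[
 \alpha^*f=\sum_{k\ge0}(\xi^kf)(x)\,\frac{t^k}{k!}\in\Cp\langle t\rangle
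 \qquad(f\in A)
\]
defines a morphism $\alpha:D_0\to U$ with $\alpha(0)=x$. It satisfies
$(\alpha^*f)'=\alpha^*(\xi f)$, so
$\alpha^*\omega=\alpha^*\langle\xi,\omega\rangle\,dt$ for every
$1$-form $\omega$. Hence $\alpha$ has nonzero derivative at the origin
and pulls all forms in $\mathcal N$ back to zero. By
Theorem~\ref{thm:sen}\ref{S:functor}, we can take for $\phi$ the
composite of $\alpha$ with the \'etale map $U\to X$.
\end{proof}

\subsection{Kummer characters and derivatives}\label{sec:kummer}
We use Ax's lemma \cite{Ax}, see also \cite[Proposition~3.3]{FO}, in the
following form. If $E$ is a complete valued extension of $\Qp$ and
$y\in C_E$, then
\begin{equation}\label{eq:ax}
 \sigma y\equiv y\!\!\pmod{p^m}\ \text{ for all }\sigma\in G_E
 \quad\Longrightarrow\quad
 y\equiv z\!\!\pmod{p^{m-2}}\ \text{ for some }z\in E.
\end{equation}
Ax proves this for algebraic $y$, with a loss of $p/(p-1)^2\le2$. The
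general case follows by approximating $y$ modulo $p^m$.

In this subsection, $K$ is a complete valued extension of $\Cp$ with a
derivation $\partial$ such that
\begin{equation}\label{eq:derivation}
 v(\partial f)\ge v(f)\qquad(f\in K).
\end{equation}
We also write $\partial$ for its unique extension to a finite extension
of $K$. The extension need not satisfy \eqref{eq:derivation}, but the
bound survives under the trace.

\begin{lemma}\label{lem:trace}
If $E/K$ is finite and $a,w\in E$, then
$v\bigl(\Tr_{E/K}(a\,\partial w)\bigr)\ge v(a)+v(w)$.
\end{lemma}

\begin{proof}
Let $\beta=(\beta_i)$ be a $K$-basis of $E$, written as a row. Define
matrices $[z]$ and $\Lambda$ over $K$ by $z\beta=\beta[z]$ for $z\in E$,
and $\partial\beta=\beta\Lambda$. Differentiating $w\beta=\beta[w]$ gives
\[
 [\partial w]=\partial[w]+\Lambda[w]-[w]\Lambda,
\]
where $\partial[w]$ is the entrywise derivative. Since $[a]$ and $[w]$
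commute, $[a](\Lambda[w]-[w]\Lambda)$ has trace zero. Therefore
\begin{equation}\label{eq:trace}
 \Tr_{E/K}(a\,\partial w)=\tr\bigl([a]\,\partial[w]\bigr).
\end{equation}
Let $\epsilon>0$. As $K$ is complete and has dense value group, we may
choose $\beta$ almost orthonormal \cite[\S2.6]{BGR}, in the sense that
\[
 \min_iv(c_i)\le v\Bigl(\sum_ic_i\beta_i\Bigr)\le\min_iv(c_i)+\epsilon
 \qquad(c_i\in K).
\]
Then $v([z])\ge v(z)-\epsilon$ for all $z\in E$. By
\eqref{eq:derivation}, the right side of \eqref{eq:trace} has valuation
at least $v(a)+v(w)-2\epsilon$. Let $\epsilon$ tend to zero.
\end{proof}

\begin{lemma}\label{lem:kummer}
Let $u\in K^\times$ have Kummer character $\chi:G_K\to\Z/p^n$, and let
$m\le n$. Suppose that some $y\in C_K$ satisfies
\[
 \sigma y-y\equiv\chi(\sigma)\pmod{p^m}\qquad(\sigma\in G_K).
\]
Then $v(\partial u/u)\ge m-2$.
\end{lemma}

\begin{proof}
Let $w^{p^n}=u$. The field $E=K(w)$ is the fixed field of $\ker\chi$.
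Write $[E:K]=p^k$, and choose $\tau\in G_K$ with $\chi(\tau)=p^{n-k}$. By
\eqref{eq:ax}, there is $z\in E$ with $z\equiv y\pmod{p^{m-2}}$. The
element $e=p^{n-k}-(\tau z-z)$ of $E$ then satisfies
\[
 v(e)\ge m-2,\qquad\Tr_{E/K}(e)=p^n.
\]
Since $\partial w/w=p^{-n}\partial u/u$ lies in $K$, we have
\[
 \frac{\partial u}{u}=\Tr_{E/K}\Bigl(\frac ew\,\partial w\Bigr).
\]
By Lemma~\ref{lem:trace}, the right side has valuation at least $v(e)$.
\end{proof}

\subsection{Torsors on a disc with zero Sen map}
Let $\widetilde D\to D_0$ be a $G$-torsor, and let
\[
 \rho_s:\pi_1(D_s)\longrightarrow G\subseteq\GL_r(\Zp)
\]
be its monodromy over $D_s$. Here $\pi_1$ classifies finite \'etale
covers. The condition $\rho_s\equiv1\pmod{p^n}$ says that a certain
finite level of the tower splits over $D_s$. It does not depend on base
points, and it persists when $s$ increases.

\begin{proposition}\label{prop:step}
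Suppose that $M\in\GL_r(\Oh(\widetilde D))$ and an integer $b\ge0$
satisfy
\begin{equation}\label{eq:period}
 g(M)=Mg\quad(g\in G),\qquad
 M,\ p^bM^{-1}\in\mathrm M_r(\Oh^+(\widetilde D)).
\end{equation}
Let $j\ge0$ be an integer, and put $n=b+7+j$ and $s'=s+3p^{-j}$. If
$\rho_s\equiv1\pmod{p^n}$, then $\rho_{s'}\equiv1\pmod{p^{n+1}}$.
\end{proposition}

\begin{proof}
Write $\rho_s=1+p^n\lambda$ with $\lambda:\pi_1(D_s)\to\mathrm M_r(\Zp)$.
Modulo $p^n$, the map $\lambda$ is an additive homomorphism. Let
$\chi:\pi_1(D_s)\to\Z/p^n$ be one of its entries. Since $\OO(D_s)$ is a
principal ideal domain, $\chi$ is the Kummer character of a unit $u$ on
$D_s$. It suffices to show, for each entry, that $u$ is a $p$-th power on
$D_{s'}$, because $\lambda$ then vanishes modulo $p$ on $\pi_1(D_{s'})$.
Constants are $p^n$-th powers, so we may assume $u(0)=1$. As $u$ is a
unit,
\begin{equation}\label{eq:unit}
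 u=1+\sum_{k\ge1}a_kt^k,\qquad v(a_k)+ks>0.
\end{equation}

We first bound the derivative of $u$. Let $K$ be the completion of the
fraction field of $\OO(D_s)$ for the Gauss valuation
$v(\sum c_kt^k)=\min_k(v(c_k)+ks)$. The derivation $\partial=t\,d/dt$
satisfies \eqref{eq:derivation} on $\OO(D_s)$. By the quotient rule and
continuity, it extends to $K$ with the same property. Take as base point
the resulting $C_K$-point of $D_s$, and lift it to $\widetilde D$. We
restrict $\rho_s$, $\lambda$ and $\chi$ along $G_K\to\pi_1(D_s)$. The
value of $M$ at the lifted point is a matrix in $\GL_r(C_K)$, still
denoted by $M$, with
\[
 \sigma M=M\rho_s(\sigma)\quad(\sigma\in G_K),\qquad
 v(M)\ge0,\qquad v(M^{-1})\ge-b.
\]
In particular $\sigma M\equiv M\pmod{p^n}$. By \eqref{eq:ax}, there is
$M_0\in\mathrm M_r(K)$ with $M_0\equiv M\pmod{p^{n-2}}$. Put
$m=n-2-b=j+5$. Then $M^{-1}M_0\equiv1\pmod{p^m}$. Hence $M_0$ is
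invertible, and $N=M_0^{-1}M$ satisfies $N\equiv1\pmod{p^m}$ and
$\sigma N=N\rho_s(\sigma)$. For $Y=p^{-n}N$ we obtain
\[
 \sigma Y-Y=N\lambda(\sigma)\equiv\lambda(\sigma)\pmod{p^m}
 \qquad(\sigma\in G_K).
\]
Apply Lemma~\ref{lem:kummer} to the entry of $Y$ that corresponds to
$\chi$. Since $v(u)=0$, it gives $v(\partial u)\ge j+3$, that is,
\begin{equation}\label{eq:coefficients}
 v(k)+v(a_k)+ks\ge j+3\qquad(k\ge1).
\end{equation}

We now restrict $u$ to $D_{s'}$. If $k\le p^j$, then $v(k)\le j$, and
\eqref{eq:coefficients} gives $v(a_k)+ks'\ge3$. If $k>p^j$, then
$k(s'-s)>3$, and \eqref{eq:unit} gives the same inequality. Thus
$u\equiv1\pmod{p^3}$ on $D_{s'}$. Since $3>p/(p-1)$, the binomial series
for $u^{1/p}$ converges there.
\end{proof}

\begin{theorem}\label{thm:disc}
If $\theta_{\widetilde D}=0$, then $\widetilde D$ is trivial over $D_s$
for some $s$.
\end{theorem}

\begin{proof}
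By Theorem~\ref{thm:sen}\ref{S:rep} and \ref{S:zero}, the module
$\mathcal V$ is free on an \'etale cover of $D_0$, and hence on a smaller
disc about the origin. Rescaling $t$, we may assume that it is free on
$D_0$. A basis consists of $G$-invariant elements of
$\Oh(\widetilde D)\otimes_{\Zp}\Zp^r$. They form the columns of a matrix
$Q\in\GL_r(\Oh(\widetilde D))$ with $g(Q)=g^{-1}Q$. Since $\widetilde D$
is quasicompact, the entries of $Q$ and $Q^{-1}$ are bounded. A scalar
multiple $M$ of $Q^{-1}$ therefore satisfies \eqref{eq:period} for some
$b$.

Each finite level of the tower splits near the origin, so there is $s_0$
with $\rho_{s_0}\equiv1\pmod{p^{b+7}}$. Define $s_{j+1}=s_j+3p^{-j}$. By
Proposition~\ref{prop:step} and induction,
$\rho_{s_j}\equiv1\pmod{p^{b+7+j}}$ for every $j$. Since
\[
 s_j\le s_0+\frac{3p}{p-1}\le s_0+6,
\]
the representation $\rho_{s_0+6}$ is trivial modulo every power of $p$.
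Hence it is trivial.
\end{proof}

\subsection{Proof of generic surjectivity}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemma~\ref{lem:locus}, $Z$ is closed analytic and the Sen map is
surjective over its complement. Suppose that $Z$ has an interior point.
The same lemma gives $\phi:D_0\to X$, with nonzero derivative at the
origin, such that $\phi^*\widetilde X$ has zero Sen map. By
Theorem~\ref{thm:disc}, this torsor is trivial over some $D_s$. This
contradicts Lemma~\ref{lem:no-disc}, so $Z$ is nowhere dense.

If $X$ is a curve, the ring of a connected affinoid open is a Dedekind
domain, in which $Z$ is defined by a nonzero ideal. Thus $Z$ meets each
such open in finitely many classical points.
\end{proof}

\section{Decompletion in rank one}\label{sec:decompletion}
We finish with the proof of Theorem~\ref{intro:decompletion}.

\begin{theorem}\label{thm:decompletion}
Let $X$ be small, let $\widetilde X\to X$ be a diamondian affinoid
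perfectoid $G$-torsor, and put $B=\Oh_X(\widetilde X)$. Assume that every
free $B$-module of rank one with a continuous semilinear $G$-action is
generated by its locally analytic vectors. Then $\theta_{\widetilde X}$
is surjective.
\end{theorem}

\begin{proof}
Let $X_\infty$ be a toric tower of $X$, with group $\Gamma=\Zp^d$. The
$(G\times\Gamma)$-torsor $\widetilde X_\infty=\widetilde X\times_XX_\infty$
is profinite \'etale over $X_\infty$, and hence affinoid perfectoid
\cite[Lemma~4.5 and proof of Lemma~4.6]{Scholze2013}. Put
$B_\infty=\Oh_X(\widetilde X_\infty)$. The sheaf property of $\Oh_X$ and
$\Oh_X^+$ gives $B=B_\infty^\Gamma$ as topological rings. If $P$ is the
affinoid perfectoid space representing $\widetilde X$, then
$H^1_{\mathrm{cont}}(\Gamma,B_\infty)$ is the first \v Cech cohomology of
$\OO$ for the $v$-cover $\widetilde X_\infty\to P$. It vanishes by
\ref{P:v}.

Let $\omega_1,\dots,\omega_d$ be the images under $\theta_{X_\infty}$ of
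the coordinate functionals on $\Lie\Gamma$. By
Theorem~\ref{thm:sen}\ref{S:toric} they form a basis of
$B_\infty\otimes\Omega^1_X$. It suffices to show that each $\omega_j$
lies in the image of $\theta_{\widetilde X}$ over the cover
$\widetilde X_\infty$.

The cocycle $\gamma\mapsto\gamma_j$ is a coboundary, so some
$h\in B_\infty$ satisfies $\gamma(h)=h+\gamma_j$. For large $n$, the unit
$e=\exp(p^nh)$ is defined, and
\[
 W=\{w\in B_\infty:\gamma(w)=\exp(p^n\gamma_j)\,w
     \text{ for all }\gamma\in\Gamma\}=Be.
\]
This module is free of rank one, and it is stable under $G$ because $G$
commutes with $\Gamma$. If $w\in W$ is locally analytic for $G$, then its
orbit map $(g,\gamma)\mapsto\exp(p^n\gamma_j)g(w)$ is locally analytic on
$G\times\Gamma$. By Theorem~\ref{thm:sen}\ref{S:functor}, the Sen map of
$\widetilde X_\infty$ is the sum of those of its two factors. Hence
Theorem~\ref{thm:sen}\ref{S:kill} gives
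\[
 \theta_{\widetilde X}(d_Gw)+p^nw\,\omega_j=0.
\]
So $w\omega_j$ lies in the image of $\theta_{\widetilde X}$. By
hypothesis, the unit $e$ is a $B$-linear combination of such elements
$w$. Therefore $\omega_j$ lies in the image as well.
\end{proof}

\end{document}
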